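\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{nota}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\tr}{tr}

\title{An Order Barrier for PDE-Based Interpolation\\
of Sampled Functions in Euclidean Spaces:\\
Sharp Error Bounds for Scattered Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
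We determine how accurately smooth scattered data can be interpolated by methods
that obey the comparison, locality and invariance axioms of Caselles, Morel and
Sbert. In every dimension $n\ge2$ we prove that
$(i)$ no such method is second-order accurate: on samples of spacing $h$, its error
for one fixed quadratic is at least $c_nh^2\log(1/h)$ on a fixed fraction of the
domain, with $c_n$ independent of the method;
$(ii)$ this order is attained, for point samples in the plane and for samples on
balls of radius $h^2$ in every dimension;
$(iii)$ the only such method with a Lipschitz response to a point datum is the
absolutely minimizing Lipschitz extension, whose worst-case error we find, up to
absolute constants, on arbitrary sufficiently dense sample sets. On grids it has
order $h^{4/3}$.
Compensated convex interpolation, whose error is $O(h^2)$, is therefore
asymptotically more accurate than every method in this class. We also show that
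at least one of the two fundamental solutions of a homogeneous Isaacs equation
is unbounded at its pole.
\end{abstract}

\noindent\textbf{Key words.} scattered data, image interpolation, inpainting,
comparison principle, order barrier, AMLE, compensated convex transforms

\smallskip
\noindent\textbf{AMS subject classifications.} 41A05, 41A25, 35J70, 35D40, 94A08

%=====================================================================
\section{Introduction}

The subject of this paper is the best accuracy that can be reached when the gaps
between samples of a function are filled by solving an elliptic equation with a
comparison principle.

\medskip\noindent
Caselles, Morel and Sbert \cite{CMS} derived such equations from a short list of
axioms for image interpolation, and singled out the absolutely minimizing
Lipschitz extension (AMLE) of Aronsson \cite{Aro,Jen}. Zhang, Crooks and Orlando
\cite{ZCO16,ZCO18} developed a different method, built from convex envelopes, and
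proved a second-order error estimate for it. They pointed out in \cite{ZCO18} that
the accuracy of the PDE models had mainly been judged by experiment, and in all
their scattered data tests their method was more accurate than AMLE. One would
like to know whether AMLE really has a lower order, and whether a better choice of
equation could close the gap. We show that it does, and that no equation allowed
by the axioms closes the gap.

\medskip\noindent
We use the axioms in the following form, which does not presuppose an equation.

\begin{defi}\label{Def.Scheme}
A \textbf{local scheme} $\cH$ on $\R^n$ assigns to each bounded open set $\Omega$
a family $\cH(\Omega)\subset C(\Omega)$ with the following properties.
\begin{itemize}
\item[(L)] \emph{Locality.} If $u\in\cH(\Omega)$ and $\Omega'\subset\Omega$ is open,
then $u|_{\Omega'}\in\cH(\Omega')$.
\item[(C)] \emph{Comparison.} If $u,v\in\cH(\Omega)\cap C(\bar\Omega)$ and $u\le v$
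on $\partial\Omega$, then $u\le v$ in $\Omega$.
\item[(I)] \emph{Invariance.} If $u\in\cH(\Omega)$, $s,t\in\R$ and $S$ is a
similarity of $\R^n$, then $s\,u\circ S+t\in\cH(S^{-1}\Omega)$.
\end{itemize}
Let $D$ be a non-empty bounded open set. A \textbf{sample set} is a compact set $K$
with $\partial D\subset K\subset\bar D$. An \textbf{$\cH$-interpolant} of $f$ on
$K$ is a function $u\in C(\bar D)\cap\cH(D\setminus K)$ with $u=f$ on $K$.
\end{defi}

\noindent
Harmonic, $p$-harmonic and $\infty$-harmonic functions form local schemes. So do
the viscosity solutions of any equation $F(Du,D^2u)=0$ with these symmetries and a
comparison principle, however degenerate or non-convex $F$ may be.

\medskip\noindent
Our main result says that on samples of spacing $h$ \emph{every} local scheme has
error at least $c_nh^2\log(1/h)$, in every $L^s$ norm. Moreover, second order cannot
be recovered by optimizing the positions of the samples and the values stored there.
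The result plays a role for interpolation similar to that of Godunov's barrier for
monotone difference schemes \cite{God}. It is specific to $n\ge2$, since on the line
piecewise affine interpolation is a local scheme of second order.

\medskip\noindent
For the Laplacian the loss is a familiar effect of the small capacity of small
balls. See Cioranescu and Murat \cite{CM}, and \cite{BBBW,CST} for related results
on image compression and semi-supervised learning. Numerical comparisons of
inpainting operators are surveyed in \cite{Hoe}. Capacity arguments need an energy
or a superposition principle, and a general local scheme has neither. Points may
also have positive capacity, as they do for the $p$-Laplacian with $p>n$. We
instead double the variables, in the manner of Ishii and Lions \cite{IL,CIL}. The
new ingredient is the test function $\log|x\wedge y|$, the logarithm of the area
spanned by two displacements from sample points. It serves as a singular barrier
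for all schemes at once. The verification uses a reflection related to the coupling
of Lindvall and Rogers \cite{LR}. Encoding an equation by a closed set of Hessians
follows Harvey and Lawson \cite{HL}.

\medskip\noindent
The convergence rates for Lipschitz learning in \cite{BCR} compare a discrete
solution with the exact AMLE. We estimate the distance from the exact AMLE to the
sampled function. The tool is comparison with cones \cite{CEG}, and the geometry
that emerges is akin to the anisotropic scaling of Evans and Savin \cite{ES}.

\medskip\noindent
The paper is organized as follows. Section \ref{Sec.Not} fixes notation and collects
the known results that we use. Section \ref{Sec.Bar} states the barrier, and
Section \ref{Sec.Opt} gives schemes that attain it. Section \ref{Sec.AMLE} is devoted
to AMLE, and Section \ref{Sec.Ex} evaluates its error for grids and random samples.
The proofs of the results in Sections \ref{Sec.Not}--\ref{Sec.AMLE} are in
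Section \ref{Sec.Proofs}.

%=====================================================================
\section{Notation and Preliminaries}\label{Sec.Not}

Throughout, $n\ge2$. We write $B(x;r)$ and $\bar B(x;r)$ for open and closed balls,
$|E|$ for Lebesgue measure, and $E_\rho=E+\bar B(0;\rho)$, with $E_0=E$. A set is
\emph{$h$-separated} if its distinct points are at distance at least $h$. The
\emph{fill distance} of a sample set is $h_K=\max_{x\in\bar D}\dist(x,K)$. We put
\[
\cF=\{f\in C^1(\R^n):\ |Df(x)|\le1,\ |Df(x)-Df(y)|\le|x-y|\text{ for all }x,y\},
\qquad f_0(x)=\tfrac12|x|^2 .
\]
For a symmetric matrix $A$, we denote its quadratic form by $A[z]=Az\cdot z$ and its
operator norm by $\|A\|$. The notation $A>0$ means positive definite. Finally,
$|x\wedge y|^2=|x|^2|y|^2-(x\cdot y)^2$.

\medskip\noindent
The lower and upper compensated convex transforms are
$C^l_\lambda(g)=\co[g+\lambda|\cdot|^2]-\lambda|\cdot|^2$ and
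$C^u_\lambda(g)=-C^l_\lambda(-g)$, where $\co$ is the convex envelope. Let
$f_K^{\pm\infty}$ equal $f$ on $K$ and $\pm\infty$ elsewhere. The average
approximation of \cite{ZCO16,ZCO18} is
\[
A^\infty_\lambda(f_K)=\tfrac12\big(C^l_\lambda(f_K^{+\infty})+C^u_\lambda(f_K^{-\infty})\big).
\]
It depends monotonically on the data. Our benchmark is the following form of the
$C^{1,1}$ estimate in those papers, whose short proof we include.

\begin{prop}\label{Prop.CC}
If $f\in\cF$ and $K$ is a sample set, then $A^\infty_1(f_K)=f$ on $K$ and
$|A^\infty_1(f_K)-f|\le3h_K^2$ in $\bar D$.
\end{prop}

\noindent
We write $(p,A)\in J^{2,-}u(x)$, and call $(p,A)$ a subjet, if
$u(x+z)\ge u(x)+p\cdot z+\frac12A[z]+o(|z|^2)$. For continuous $u$, the set
$\bar J^{2,-}u(x)$ consists of the limits of subjets at points tending to $x$.

\begin{teo}[{See \cite[Theorem 3.2]{CIL}}]\label{Thm.Sums}
Suppose that $u,v$ are continuous, $\varphi$ is $C^2$, and
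$u(x)+v(y)-\varphi(x,y)$ has a local minimum at $(\bar x,\bar y)$. Put
$H=D^2\varphi(\bar x,\bar y)$. For each $\delta>0$ there are symmetric matrices
$A,B$ such that $(D_x\varphi(\bar x,\bar y),A)\in\bar J^{2,-}u(\bar x)$,
$(D_y\varphi(\bar x,\bar y),B)\in\bar J^{2,-}v(\bar y)$ and
\[
H-\delta H^2\le\begin{pmatrix}A&0\\0&B\end{pmatrix}\le(\delta^{-1}+\|H\|)I .
\]
\end{teo}

\noindent
We also use the following standard facts. For $n<p\le\infty$, $p$-harmonic functions
satisfy (C), and their Dirichlet problem with continuous data is solvable in every
bounded open set \cite{HKM,Jen,ACJ}. For $p=\infty$ the solution is the AMLE. A
continuous function is $\infty$-harmonic if and only if it satisfies comparison, from
above and below, with the cones $s|x-z|+t$ on relatively compact open subsets that do
not contain $z$ \cite{CEG}. For finite $p$, being $p$-superharmonic is a local
property, it is preserved by taking the minimum of two functions, and it implies
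comparison with $p$-harmonic functions \cite{HKM}.

%=====================================================================
\section{An Order Barrier for Scattered Data}\label{Sec.Bar}

We allow each sample to occupy a ball of radius $\rho\ge0$, so that points and pixels
are treated together. The basic estimate is local.

\begin{teo}\label{Thm.Main}
There are $c_n,\eps_n>0$, depending only on $n$, with the following property. Let
$\cH$ be a local scheme, let $Z\subset\R^n$ be $h$-separated, and let $|a|\ge1$.
Suppose that $\rho\ge0$ and $R>0$ satisfy
\begin{equation}\label{Eq.Param}
\eps:=h+\frac{\rho}{h}\le\eps_n,\qquad R^2\le c_nh^2\log\frac1\eps .
\end{equation}
Let $u$ be continuous with $u\ge f_0$ on $\bar B(a;R+h)$, and let
$u\in\cH\big(B(a;R+h)\setminus Z_\rho\big)$. Then
\[
\big|\{x\in B(a;h):\ u(x)-f_0(x)\ge R^2/8\}\big|\ge\tfrac12|B(a;h)| .
\]
\end{teo}

\noindent
An error of order $R^2$ is what one expects from a hole of radius $R$ containing no
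samples. In this sense, point samples are of no help to a local scheme at scales below
$h\sqrt{\log(1/h)}$.

\medskip\noindent
In the next two statements $D$ is disjoint from $B(0;1)$, which can always be arranged
by a translation. A fixed positive multiple of $f_0$ agrees on $\bar D$ with a member
of $\cF$, so these statements also bound the worst-case error over $\cF$.

\begin{coro}\label{Cor.Interp}
Let $Z$ be $h$-separated and let $K\subset(\partial D\cup Z)_\rho$ be a sample set.
Suppose that $\eps=h+\rho/h$ is sufficiently small, depending only on $D$. Then, for
every local scheme $\cH$, an $\cH$-interpolant $u$ of $f_0$ on $K$ satisfies
\[
u-f_0\ge\frac{c_n}{8}\,h^2\log\frac1\eps
\]
on a set of measure at least $|D|/4$. In particular, if $\rho\le h^2$, then
$\|u-f_0\|_{L^s(D)}\ge c(D)\,h^2\log(1/h)$ for all $1\le s\le\infty$.
\end{coro}

\noindent
Theorem \ref{Thm.Main} does not require $u=f_0$ on the samples. It therefore also
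applies when both the positions and the grey values of the samples are optimized, as
they are in PDE-based compression \cite{Hoe}.

\begin{coro}\label{Cor.Free}
Let $e_N$ be the infimum of $\sup_D|u-f_0|$ over all local schemes $\cH$, all sets $X$
of at most $N$ points, and all $u\in C(D)\cap\cH(D\setminus X)$. Then
$N^{2/n}e_N\to\infty$ as $N\to\infty$.
\end{coro}

\begin{nota}
(a) The proofs of these three results use (C) only on small balls. They thus cover
the planar operators of \cite{CMS}: take $\cH(\Omega)$ to be the continuous functions
that coincide, on each closed disc in $\Omega$, with the interpolant of their own
boundary values. The regularity axiom of \cite{CMS} is not needed.

(b) The average approximation escapes the barrier because it preserves order only with
respect to the data on $K$. It is not subject to comparison on arbitrary subdomains.
Other methods without (C), such as biharmonic inpainting, also lie outside our results.

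(c) For sets that are not separated, Corollary \ref{Cor.Free} excludes second order. We
do not claim that the full logarithm is lost for all such sets.
\end{nota}

\noindent
The same test function has a consequence for elliptic equations. Let $F$ be a
uniformly elliptic function of symmetric matrices, positively homogeneous of degree one,
with the convention that $F$ is decreasing. Put $\tilde F(A)=-F(-A)$. Armstrong, Sirakov
and Smart \cite{ASS} constructed a fundamental solution $\Phi_F$ of $F(D^2\Phi)=0$ in
$\R^n\setminus\{0\}$, with a scaling exponent $\alpha^*(F)>-1$. If $\alpha^*(F)\ge0$,
then $\Phi_F\to+\infty$ at the origin. If $\alpha^*(F)<0$, then $-\Phi_F$ is positive
and homogeneous of degree $-\alpha^*(F)$. The second fundamental solution of the
equation is $-\Phi_{\tilde F}$.

\begin{teo}\label{Thm.Isaacs}
Every such $F$ satisfies $\max\{\alpha^*(F),\alpha^*(\tilde F)\}\ge0$.
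\end{teo}

\noindent
Neither convexity nor rotational symmetry of $F$ is assumed here.

%=====================================================================
\section{Schemes of Optimal Order}\label{Sec.Opt}

Next we show that the barrier is attained. Besides the $p$-Laplacian we use the equation
\begin{equation}\label{Eq.MinMax}
\lambda_{\min}(D^2u)+\lambda_{\max}(D^2u)=0,
\end{equation}
which involves the extreme eigenvalues of the Hessian and is solved by $\log|x|$ away
from the origin in every dimension.

\begin{teo}\label{Thm.Sharp}
Let $f\in\cF$ and let $K$ be a sample set with $h_K\le h\le\frac12$.
\begin{itemize}
\item[(i)] If $n=2$ and $2<p<\infty$, the $p$-harmonic interpolant $u$ of $f$ on $K$
satisfies
\[
|u-f|\le C(p)\,h^2\log(1/h)\quad\text{in }\bar D .
\]
\item[(ii)] For every $n\ge2$, the viscosity solutions of \eqref{Eq.MinMax} form a
local scheme. If $0<\rho\le h$, its interpolant $u$ of $f$ on $K_\rho\cap\bar D$ exists
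and satisfies
\[
|u-f|\le12\,h^2\log(2h/\rho)\quad\text{in }\bar D .
\]
\end{itemize}
\end{teo}

\begin{nota}
On grids, part $(i)$ matches Corollary \ref{Cor.Interp} for $\rho=0$, and part $(ii)$
matches it in the whole range $h^2\le\rho\ll h$. For $n\ge3$ and $\rho=0$ we do not
know whether a local scheme attains the lower bound.
\end{nota}

%=====================================================================
\section{AMLE revisited}\label{Sec.AMLE}

The schemes in Theorem \ref{Thm.Sharp}$(i)$ can produce cusps of infinite slope at the
samples. The following elementary observation, a variant of the selection of AMLE in
\cite{CMS}, shows that only one scheme avoids them.

\begin{prop}\label{Prop.Rigid}
Let $\cH$ be a local scheme. Suppose that
$v\in C(\bar B(0;1))\cap\cH(B(0;1)\setminus\{0\})$ satisfies $v(0)=0$ and $v=1$ on
$\partial B(0;1)$. Then $v(x)=|x|^\gamma$ for some $0<\gamma\le1$. If $v$ is Lipschitz,
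then every member of every $\cH(\Omega)$ is $\infty$-harmonic.
\end{prop}

\noindent
The error of AMLE is governed by long thin holes in the sample set.

\begin{defi}
A \textbf{$t$-needle} is an open right circular cylinder of half-length $t$ and radius
$t^{3/2}$, in any position and orientation. For a sample set $K$, let $\tau(K)$ be the
supremum of those $t\in(0,1]$ for which $D\setminus K$ contains a $t$-needle, with
$\tau(\bar D)=0$. Let
\[
\cE(K)=\sup_{f\in\cF}\ \max_{\bar D}|u_f-f|,
\]
where $u_f$ is the AMLE interpolant of $f$ on $K$.
\end{defi}

\begin{teo}\label{Thm.AMLE}
For every sample set $K$ with $\tau(K)<1$,
\[
\tfrac1{10}\,\tau(K)^2\le\cE(K)\le192\,\tau(K)^2 .
\]
\end{teo}

\noindent
The constants do not depend on the dimension, and $K$ may consist of points, contour
lines or the complement of an inpainting region.

%=====================================================================
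\section{Prototype Models}\label{Sec.Ex}

Let $D=(0,1)^n$. In this section $c$, $C$ and the constants implicit in $\asymp$ depend
only on $n$. A $t$-needle has volume $\asymp t^{(3n-1)/2}$ and, for $t\le1$, contains a
ball of radius $t^{3/2}$. In particular $\tau(K)\le h_K^{2/3}$.

\begin{ex}[Grids]
Let $K=\partial D\cup(h\mathbb Z^n\cap D)$ with $h$ small. A needle of radius $h/2$ fits
between the rows of the grid, so $\tau(K)\asymp h^{2/3}$. The worst-case errors over
$\cF$ are therefore
\[
\begin{array}{ll}
\text{average approximation:}&O(h^2),\\
\text{every local scheme:}&\ge c\,h^2\log(1/h),\\
\text{AMLE:}&\asymp h^{4/3}.
\end{array}
\]
By Proposition \ref{Prop.Rigid}, a local scheme with a Lipschitz response to a point
datum cannot exceed order $4/3$.
\end{ex}

\begin{ex}[Arbitrary positions]
If $t^{(3n-1)/2}=c/N$, then $D$ contains more than $N$ disjoint parallel $t$-needles.
Given any $N$ points, one of these needles avoids them. Hence, by the lower bound in
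Theorem \ref{Thm.AMLE}, whose proof also covers $\tau(K)=1$,
\[
\cE(\partial D\cup X)\ge cN^{-4/(3n-1)}\quad\text{for every set $X\subset D$ of $N$ points.}
\]
\end{ex}

\begin{ex}[Random positions]
Let $X$ consist of $N$ independent uniform points of $D$. With probability tending to one,
\begin{equation}\label{Eq.Random}
\cE(\partial D\cup X)\asymp\Big(\frac{\log N}{N}\Big)^{4/(3n-1)} .
\end{equation}
For the upper bound, take nets of centres and directions of mesh $ct^{3/2}$. For small
$t$ this gives at most $t^{-C}$ fixed $(t/2)$-needles in $D$ such that every $t$-needle
in $D$ contains one of them. The probability that one of them is empty is at most
$t^{-C}\exp(-cNt^{(3n-1)/2})$. This tends to zero when $t^{(3n-1)/2}$ is a large
multiple of $(\log N)/N$.

For the lower bound, take at least $c/v$ disjoint needles of volume $v=(\log N)/(2N)$.
The expected number of empty ones is at least $c(1-v)^N/v\to\infty$. The variance does
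not exceed the mean, because $(1-2v)^N\le(1-v)^{2N}$. By Chebyshev's inequality some
needle is empty with probability tending to one. Theorem \ref{Thm.AMLE} now gives
\eqref{Eq.Random}.

In the plane the exponent of $1/N$ is $4/5$, against $1$ for the average approximation.
The errors reported in \cite{ZCO18} for the Franke function with $400$ and $4061$ random
points correspond to exponents of about $0.7$ and $1.1$. These are $L^2$ errors for one
function on a pixel grid, so the agreement is only illustrative.
\end{ex}

%=====================================================================
\section{Proofs of the Main Results}\label{Sec.Proofs}

We begin with two lemmas. Given a local scheme and $p\ne0$, let $\cA(p)$ be the closure
of the set of matrices $A$ such that $(p,A)\in J^{2,-}u(x)$ for some $\Omega$, some
$u\in\cH(\Omega)$ and some $x\in\Omega$.

\begin{lema}\label{Lem.Cone}
\begin{itemize}
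\item[(i)] If $A\in\cA(p)$, $t>0$ and $B\le tA$, then $B\in\cA(p)$.
\item[(ii)] If $A,B\in\cA(p)$ and $s,t\ge0$, then $sA+tB$ is not positive definite.
\item[(iii)] If $|p|\ge1$, $|p'-p|\le\frac12$ and $A\in\cA(p')$, then
$A-4|p'-p|\,\|A\|\,I\in\cA(p)$.
\end{itemize}
\end{lema}

\begin{proof}
By (I), all subjets may be taken at the origin, with function value zero.

$(i)$ If $u$ has the subjet $(p,A)$, then $t^{-1}u(tx)$ has the subjet $(p,tA)$, and
hence also $(p,B)$. The assertion passes to the closure.

$(ii)$ By $(i)$ it suffices to exclude $A+B>0$; the case of a vanishing coefficient is
covered by $A=B$. Positive definiteness is an open condition, so we may assume that
$(p,A)$ and $(p,B)$ are subjets of members $u$ and $v$ of the scheme. The function
$v^*(x)=-v(-x)$ also belongs to the scheme, and
\[
u(x)-v^*(x)\ge\tfrac12(A+B)[x]+o(|x|^2).
\]
If $A+B>0$, then $u\ge v^*+\delta$ on a small sphere for some $\delta>0$. By (L) and (C)
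the same holds at its centre, which contradicts $u(0)=v^*(0)$.

$(iii)$ By (I) and $(i)$, $\cA(p)$ depends only on $p/|p|$. Let $O$ be the planar rotation
taking $p/|p|$ to $p'/|p'|$. Then $\|O-I\|\le2|p'-p|$, and $O^TAO\in\cA(p)$ by (I). Since
$\|O^TAO-A\|\le2\|O-I\|\,\|A\|$, the claim follows from $(i)$.
\end{proof}

\noindent
Let $X,Y\in\R^n$ be linearly independent. Write the orthogonal projection onto their span
as $z\mapsto(\alpha\cdot z)X+(\beta\cdot z)Y$, so that
\begin{equation}\label{Eq.Dual}
|\alpha|=|Y|/|X\wedge Y|,\qquad|\beta|=|X|/|X\wedge Y| .
\end{equation}
Projection does not increase area. Hence, for small $\xi,\zeta\in\R^n$,
\begin{equation}\label{Eq.Area}
\log|(X+\xi)\wedge(Y+\zeta)|\ge\log|X\wedge Y|+\psi_{\alpha,\beta}(\xi,\zeta),
\end{equation}
where
$\psi_{\alpha,\beta}(\xi,\zeta)=\log\big[(1+\alpha\cdot\xi)(1+\beta\cdot\zeta)-(\beta\cdot\xi)(\alpha\cdot\zeta)\big]$.
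This function vanishes at the origin, and its Hessian there is the quadratic form
\[
Q_{\alpha,\beta}(\xi,\zeta)=-(\alpha\cdot\xi)^2-(\beta\cdot\zeta)^2-2(\beta\cdot\xi)(\alpha\cdot\zeta).
\]

\begin{lema}\label{Lem.Area}
Let $\alpha,\beta\ne0$ and $q>0$. If $A[\xi]+B[\zeta]\ge qQ_{\alpha,\beta}(\xi,\zeta)$ for
all $\xi,\zeta$, then $\theta A+(1-\theta)B\ge0$ for some $\theta\in[0,1]$.
\end{lema}

\begin{proof}
Otherwise the segment $[A,B]$ can be strictly separated from the cone of non-negative
matrices. So there is $\sigma\ge0$ with $\tr(\sigma A)<0$ and $\tr(\sigma B)<0$. Adding a
small multiple of $I$, we may assume $\sigma>0$. Put $\alpha'=\sigma^{1/2}\alpha$ and
$\beta'=\sigma^{1/2}\beta$, and choose an orthogonal matrix $O$ with
$O\beta'/|\beta'|=-\alpha'/|\alpha'|$. For an orthonormal basis $(e_i)$, set
\[
\xi_i=\sigma^{1/2}e_i/|\alpha'|,\qquad\zeta_i=\sigma^{1/2}Oe_i/|\beta'| .
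\]
Then $\sum_i(\alpha\cdot\xi_i)^2=\sum_i(\beta\cdot\zeta_i)^2=1$ and
$\sum_i(\beta\cdot\xi_i)(\alpha\cdot\zeta_i)=\alpha'\cdot O\beta'/(|\alpha'||\beta'|)=-1$.
Therefore
\[
0=q\sum_iQ_{\alpha,\beta}(\xi_i,\zeta_i)
\le\frac{\tr(\sigma A)}{|\alpha'|^2}+\frac{\tr(\sigma B)}{|\beta'|^2}<0,
\]
a contradiction.
\end{proof}

%---------------------------------------------------------------------
\begin{proof}[Proof of Theorem \ref{Thm.Main}]
Constants $C$ depend only on $n$. We put $\eta=\eps^{1/12}$, which is as small as we need
by the choice of $\eps_n$. The constant $c_n\le1$ is fixed in Step 3.

\medskip\noindent
\emph{Step 1: rescaling.} Put $L=R/h$ and
\[
w(x)=h^{-2}(u-f_0)(a+hx)\ge0\qquad(|x|\le L+1).
\]
From now on $Z$ denotes the rescaled set $(Z-a)/h$, which is $1$-separated. We have
$L^2\le12c_n\log(1/\eta)$, so $L+1\le1/\eta$. We must prove that $w\ge L^2/8$ on at least
half of $B(0;1)$.

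Write $\cA=\cA(a)$. A subjet $(p,A)$ of $w$ at $x$ corresponds to the subjet
$(a+h(x+p),A+I)$ of $u$ at $a+hx$. Suppose that $|x|<L+1$ and $\dist(x,Z)>\eps$, so that
$u$ belongs to the scheme near $a+hx$. Then
\begin{equation}\label{Eq.Transfer}
(p,A)\in\bar J^{2,-}w(x),\quad|p|\le C\eta^{-2},\quad\|A\|\le C\eta^{-8}
\quad\Longrightarrow\quad A+\tfrac78I\in\cA .
\end{equation}
Indeed, the loss in Lemma \ref{Lem.Cone}$(iii)$ is at most
$Ch\eta^{-10}\le C\eta^2<\frac18$, and limits of subjets are allowed because $\cA$ is closed.

For a unit vector $e$ and $\kappa\ge1$, let
\[
P_e=I-e\otimes e,\qquad M(e,\kappa)=-e\otimes e+\kappa^2P_e .
\]
We measure the degeneracy of the scheme by the set $J$ of those $\kappa\ge1$ for which
$M(e,\kappa)\in\cA$ for some $e$. This set is closed, and by Lemma \ref{Lem.Cone}$(i)$ it
is empty or an interval starting at $1$.

\medskip\noindent
\emph{Step 2: the very degenerate case.} Suppose that $\kappa=1/\eta$ belongs to $J$, and
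fix $e$ with $M(e,\kappa)\in\cA$. Discard those $x_0\in B(0;1)$ for which some $z\in Z$
with $|z|\le L+2$ satisfies $|P_e(z-x_0)|\le(2L+1)\eta$. The discarded set has measure at
most $C(L+1)^{2n-1}\eta^{n-1}$. Since $n\ge2$, this is less than $\frac12|B(0;1)|$.

Suppose that $w(x_0)<L^2/8$ at a remaining point. Let $\bar x$ minimize
\[
w(x)+\tfrac14|x-x_0|^2+\tfrac1{16}\kappa^2|P_e(x-x_0)|^2
\]
over $\bar B(x_0;L)$. The minimum is less than $L^2/8$, so $|\bar x-x_0|<L$ and
$|P_e(\bar x-x_0)|<2L\eta$. By the choice of $x_0$, it follows that
$\dist(\bar x,Z)>\eps$. At $\bar x$ the function $w$ has a subjet with $|p|\le\eta^{-2}$
and $A=-\frac12I-\frac18\kappa^2P_e$. Hence $\frac38I-\frac18\kappa^2P_e\in\cA$ by
\eqref{Eq.Transfer}. Adding $\frac18M(e,\kappa)$ gives $\frac38I-\frac18e\otimes e>0$,
contrary to Lemma \ref{Lem.Cone}$(ii)$. This proves the theorem in this case.

\medskip
In the remaining cases we adapt the coordinates to the scheme. If $J=\emptyset$, put $T=I$.
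If $J=[1,\kappa]$ with $\kappa<1/\eta$, fix $e$ with $M(e,\kappa)\in\cA$ and put
$T=e\otimes e+\kappa P_e$. In both cases $I\le T\le\eta^{-1}I$. We claim that
\begin{equation}\label{Eq.Forbid}
\tfrac38I-\tfrac18T^2\notin\cA,\qquad
T\,M(\nu,12)\,T\notin\cA\quad\text{for every unit vector }\nu .
\end{equation}
If $J=\emptyset$, the first matrix is positive definite and the second assertion holds by
the definition of $J$. So let $J=[1,\kappa]$. The first assertion follows by adding
$\frac18M(e,\kappa)$, which again gives $\frac38I-\frac14e\otimes e>0$.

Suppose that $TM(\nu,12)T\in\cA$. Since also $TM(e,1)T=M(e,\kappa)\in\cA$, the matrix
$M(e,1)+\frac14M(\nu,12)$ is not positive definite. This forces $|e\cdot\nu|>\frac12$.
Otherwise, writing $z=t\nu+z'$ with $z'\perp\nu$, we would have
$(e\cdot z)^2\le\frac13t^2+4|z'|^2$, and so
\[
M(e,1)[z]+\tfrac14M(\nu,12)[z]\ge\tfrac1{12}t^2+29|z'|^2 .
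\]
Consequently $e'=T^{-1}\nu/|T^{-1}\nu|$ satisfies $Te'=\mu\nu$ with $1\le\mu\le2$. Now write
$z=te'+z'$ with $z'\perp e'$. The product of the two smallest singular values of $T$ is
$\kappa$. Hence
\[
|P_\nu Tz|=\mu^{-1}|Te'\wedge Tz'|\ge\tfrac12\kappa|z'|,\qquad
|\nu\cdot Tz|\le2|t|+\kappa|z'| .
\]
It follows that
\[
M(\nu,12)[Tz]\ge-8t^2-2\kappa^2|z'|^2+36\kappa^2|z'|^2\ge8\,M(e',2\kappa)[z].
\]
Thus $2\kappa\in J$, a contradiction. This proves \eqref{Eq.Forbid}.

\medskip\noindent
\emph{Step 3: the test function.} For $X,Y\ne0$, let
$s(X,Y)=|X\wedge Y|^2/(|X|^2|Y|^2)\in[0,1]$. If $|X|=1$ and $s(X,Y)=0$, then
\[
D_X^2\big(\log|X|+144\,s(X,Y)\big)=I-2X\otimes X+288P_X=I+2M(X,12).
\]
By compactness and homogeneity, there is $s_1\in(0,1)$ such that
\begin{equation}\label{Eq.Diag}
D_X^2\big(\log|X|+144\,s(X,Y)\big)\ge\frac{2}{|X|^2}\,M\Big(\frac X{|X|},12\Big)
\qquad\text{whenever }s(X,Y)\le s_1 .
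\end{equation}
Fix $b$ with $144s_1-b<\frac12\log s_1$, and define a continuous function
$g:[0,1]\to[-b,0]$ by
\[
g(s)=\begin{cases}
\max\{\frac12\log s,\ 144s-b\},&s\le s_1,\\
\frac12\log s,&s>s_1 .
\end{cases}
\]

The set $TZ$ is $1$-separated. Put $d(X)=\dist(X,TZ)$. When $d(X)<\frac12$, let $X^*$ be
the displacement of $X$ from the nearest point of $TZ$. Fix a smooth
$\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac1{15}]$ and to $0$ on
$[\frac18,\infty)$, and put $\chi=\chi_0\circ d$. Define
\begin{equation}\label{Eq.G}
G(X,Y)=\chi(X)\log d(X)+\chi(Y)\log d(Y)+\chi(X)\chi(Y)\,g\big(s(X^*,Y^*)\big).
\end{equation}
Here a term is zero where one of its cut-off factors vanishes, and $G=-\infty$ if $X$ or
$Y$ lies in $TZ$. Then $G$ is continuous with values in $[-\infty,0]$.

Near any point $(\bar X,\bar Y)$ where $G$ is finite, there is a smooth function
$\tilde G\le G$ with equality at that point. To obtain it, replace $g$ in \eqref{Eq.G} by
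a branch that is active at $\bar s=s(\bar X^*,\bar Y^*)$. This is either the
\emph{logarithmic branch} $\frac12\log s$, in which case $\bar s\ge e^{-2b}$, or the
\emph{linear branch} $144s-b$, in which case $\bar s<s_1$. If the last term of
\eqref{Eq.G} vanishes near the point because of a cut-off factor, take $\tilde G=G$. The
derivatives of the active branch at $\bar s$ are bounded by constants. So there is
$C_1=C_1(n)\ge1$ such that
\begin{equation}\label{Eq.Far}
|D_Y\tilde G(\bar X,\bar Y)|+\|D_Y^2\tilde G(\bar X,\bar Y)\|\le C_1
\qquad\text{if }d(\bar Y)\ge\tfrac1{16},
\end{equation}
and likewise with $X$ and $Y$ exchanged. We set $q=1/(8C_1)$ and $c_n=q/3$.

\medskip\noindent
\emph{Step 4: doubling the variables.} At most $(13/4)^n$ points of $Z$ lie in
$B(0;\frac98)$. Hence the points within $\frac18$ of $Z$ fill a fraction at most
$(13/32)^n<\frac12$ of $B(0;1)$. Take $x_0\in B(0;1)$ with $\dist(x_0,Z)\ge\frac18$, and
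suppose that $w(x_0)<L^2/8$. It remains to derive a contradiction.

Let $(\bar x,\bar y)$ minimize
\[
w(x)+w(y)+\tfrac14|x-x_0|^2+\tfrac14|y-x_0|^2-qG(Tx,Ty)
\]
over $\bar B(x_0;L)\times\bar B(x_0;L)$, and put $\bar X=T\bar x$, $\bar Y=T\bar y$. Since
$G(Tx_0,Tx_0)=0$, the minimum is less than $L^2/4$. All five terms are non-negative. Hence
$(\bar x,\bar y)$ is an interior point, and
\[
-G(\bar X,\bar Y)<\frac{L^2}{4q}\le\log\frac1\eta .
\]
The three terms of $G$ are non-positive, so $d(\bar X),d(\bar Y)\ge\eta$. Therefore
$\bar x$ and $\bar y$ are at distance at least $\eta^2>\eps$ from $Z$, and
\eqref{Eq.Transfer} is available at both points. We still have a local minimum when $G$ is
replaced by $\tilde G$. There are three cases.

\smallskip\noindent
$(a)$ \emph{One of $d(\bar X),d(\bar Y)$ is at least $\frac1{16}$}, say $d(\bar Y)$. Vary
$y$ alone. By \eqref{Eq.Far}, $w$ has a subjet $(p,A)$ at $\bar y$ with
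$|p|\le C\eta^{-1}$, $\|A\|\le C\eta^{-2}$ and $A\ge-\frac12I-\frac18T^2$. Then
\eqref{Eq.Transfer} gives $\frac38I-\frac18T^2\in\cA$, contrary to \eqref{Eq.Forbid}.

\smallskip\noindent
$(b)$ \emph{Both distances are below $\frac1{16}$, and the branch is linear.} Now $\chi=1$
near both points. Vary $x$ alone. By \eqref{Eq.Diag}, $w$ has a subjet $(p,A)$ at $\bar x$
with $|p|\le C\eta^{-2}$, $\|A\|\le C\eta^{-4}$ and
\[
A\ge-\tfrac12I+2q|\bar X^*|^{-2}\,T\,M(\nu,12)\,T,\qquad\nu=\bar X^*/|\bar X^*| .
\]
Then \eqref{Eq.Transfer} and Lemma \ref{Lem.Cone}$(i)$ give $TM(\nu,12)T\in\cA$, again
contrary to \eqref{Eq.Forbid}.

\smallskip\noindent
$(c)$ \emph{Both distances are below $\frac1{16}$, and the branch is logarithmic.} Then
$\tilde G(X,Y)=\log|X^*\wedge Y^*|$ near $(\bar X,\bar Y)$. Let $\alpha_0,\beta_0$ be the
vectors in \eqref{Eq.Dual} for the pair $\bar X^*,\bar Y^*$, and put $\alpha=T\alpha_0$,
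$\beta=T\beta_0$. Since $\bar s\ge e^{-2b}$, we have $|\alpha|,|\beta|\le C\eta^{-2}$. By
\eqref{Eq.Area}, the function $w(x)+w(y)-\varphi(x,y)$ has a local minimum at
$(\bar x,\bar y)$, where
\[
\varphi(x,y)=q\,\psi_{\alpha,\beta}(x-\bar x,y-\bar y)-\tfrac14|x-x_0|^2-\tfrac14|y-x_0|^2 .
\]
At this point $|D\varphi|\le C\eta^{-2}$, and $H=D^2\varphi$ satisfies
$\|H\|\le C\eta^{-4}$. Apply Theorem \ref{Thm.Sums} with $\delta=\frac18(1+\|H\|)^{-2}$. It
gives limits of subjets of $w$ at $\bar x$ and $\bar y$ whose matrices $A,B$ have norm at
most $C\eta^{-8}$ and satisfy
\[
(A+\tfrac58I)[\xi]+(B+\tfrac58I)[\zeta]\ge qQ_{\alpha,\beta}(\xi,\zeta).
\]
By Lemma \ref{Lem.Area}, some convex combination of $A+\frac78I$ and $B+\frac78I$ is at
least $\frac14I$. Both matrices lie in $\cA$ by \eqref{Eq.Transfer}. This contradicts
Lemma \ref{Lem.Cone}$(ii)$ and completes the proof.
\end{proof}

%---------------------------------------------------------------------
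\begin{proof}[Proof of Corollary \ref{Cor.Interp}]
If $u-f_0$ had a negative minimum, it would be attained at some $x\in D\setminus K$. Then
$I\in\cA(x)$, contrary to Lemma \ref{Lem.Cone}$(ii)$. So $u\ge f_0$.

Let $R^2=c_nh^2\log(1/\eps)$, and put
\[
E=\{x\in D:\ u-f_0\ge R^2/8\},\qquad D'=\{a\in D:\ \dist(a,\partial D)>R+h+\rho\}.
\]
As $h\le\eps$, we have $R+h+\rho\to0$ with $\eps$. Thus $|D'|\ge|D|/2$ for small $\eps$.
Theorem \ref{Thm.Main} applies at each $a\in D'$, and Fubini's theorem gives
\[
|E|\,|B(0;h)|\ge\int_{D'}|E\cap B(a;h)|\,da\ge\tfrac12|D'|\,|B(0;h)| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor.Free}]
Define sequences by $\omega_j=\exp(-1/(c_n\delta_j^2))$ and
$\delta_{j+1}=\frac12\delta_j\omega_j$, where $\delta_0\in(0,1]$ is so small that
$\omega_0\le\eps_n$. Fix an integer $m\ge1$. For $N\ge m$, the set $D$ contains at least
$N/m$ disjoint balls of radius $3R$, where $R=c(D)(m/N)^{1/n}$. One of them, $B(a;3R)$,
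contains at most $m$ points of $X$.

For some $j\le m^2$, no distance between two of these points lies in
$(\delta_{j+1}R,\delta_jR)$. Put $h=\delta_jR$ and $\rho=\delta_{j+1}R$, and let $Z$ be a
maximal $h$-separated subset of $X\cap B(a;3R)$. Then $X\cap B(a;3R)\subset Z_\rho$. If $N$
is large in terms of $m$ and $D$, then $h\le\omega_j/2$, and so $h+\rho/h\le\omega_j$. Since
$R^2=c_nh^2\log(1/\omega_j)$, condition \eqref{Eq.Param} holds.

We may assume that $\mu=\sup_D|u-f_0|$ is finite. Theorem \ref{Thm.Main}, applied to
$u+\mu$, gives $2\mu\ge R^2/8$. Hence $\liminf N^{2/n}e_N\ge c(D)^2m^{2/n}/16$ for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Isaacs}]
Suppose that both exponents are negative. Then $u=-\Phi_{\tilde F}$ and $v=-\Phi_F$ are
positive and homogeneous of positive degrees, and $u$ and $-v$ solve the equation $F=0$ away
from the origin. The function
\[
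\Psi(x,y)=u(x)+v(y)-\log|x\wedge y|\ge\big(u(x)-\log|x|\big)+\big(v(y)-\log|y|\big)
\]
tends to $+\infty$ at infinity and on the set $x\wedge y=0$. Fix a sufficiently large closed
ball in $\R^{2n}$. For small $\delta>0$, the minimum of $\Psi-\delta(|x|^2+|y|^2)$ over this
ball is attained at an interior point with $x\wedge y\ne0$.

By \eqref{Eq.Area} and Theorem \ref{Thm.Sums}, there are matrices $A,B$ with $F(A)\ge0$,
$F(-B)\le0$ and
\[
(A-\delta I)[\xi]+(B-\delta I)[\zeta]\ge Q_{\alpha,\beta}(\xi,\zeta).
\]
Lemma \ref{Lem.Area} gives $\theta A>-(1-\theta)B$ for some $\theta\in[0,1]$. By ellipticity
and homogeneity, $0\le F(\theta A)<F(-(1-\theta)B)\le0$, which is impossible.
\end{proof}

%---------------------------------------------------------------------
\begin{proof}[Proof of Theorem \ref{Thm.Sharp}]
Both schemes are invariant under a change of sign, so it suffices to bound
$\mu=\max(u-f)$. Suppose that $\mu>0$ is attained at $x_0$, and pick $k\in K$ with
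$|x_0-k|\le h$. Given $S>1$, let $\Omega$ be the part of $D\cap B(k;Sh)$ outside the set on
which data are prescribed. Suppose that $V$ is continuous on $\bar B(k;Sh)$, is a
supersolution in $\Omega$, and satisfies
\begin{equation}\label{Eq.Barrier}
V\ge f,\qquad m:=\min_{\partial B(k;Sh)}(V-f)>\max_{\bar B(k;h)}(V-f).
\end{equation}
Then $\mu<m$. Indeed, if $\mu\ge m$, then $u\le V+\mu-m$ on $\partial\Omega$, and comparison
at $x_0\in\Omega$ gives $\mu<\mu$. It remains to construct $V$.

\medskip\noindent
$(ii)$ Properties (L) and (I) are clear. Adding $\delta|x|^2$ to a subsolution of
\eqref{Eq.MinMax} makes it strict, which gives (C) by \cite[Section 5.C]{CIL}. The set
$D\setminus K_\rho$ satisfies an exterior ball condition, and logarithms centred in smaller
tangent balls are boundary barriers. So Perron's method \cite[Section 4]{CIL} gives the
interpolant. Take $S=2$ and
\[
V(x)=f(k)+Df(k)\cdot(x-k)+2h^2+6h^2\log^+(|x-k|/\rho).
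\]
This solves \eqref{Eq.MinMax} outside $\bar B(k;\rho)$. On $\bar B(k;2h)$, the difference
$V-f$ exceeds the logarithmic term by an amount in $[0,4h^2]$. Since $6\log2>4$, we obtain
\eqref{Eq.Barrier} with $m\le12h^2\log(2h/\rho)$.

\medskip\noindent
$(i)$ Here constants depend only on $p$. Translate $k$ to $0$, subtract $f(k)$, rotate, and
divide lengths by $h$ and function values by $h^2$. Then $|f(x)-Px_2|\le\frac12|x|^2$ with
$0\le P\le1/h$. Put
\[
\beta=\sqrt{p-1},\qquad S=3\beta,\qquad\gamma=\frac{p-2}{p-1},
\]
so that $|x|^\gamma$ is $p$-harmonic away from $0$. We shall find a continuous $V$,
$p$-superharmonic away from $0$, such that $W=V-Px_2$ satisfies
\begin{equation}\label{Eq.W}
0\le W\le C\log(2+P)\ \text{ on }\bar B(0;S),\qquad
\min_{|x|=S}W>\max_{|x|\le1}W+S^2 .
\end{equation}
Then $V+S^2/2$, scaled back, satisfies \eqref{Eq.Barrier} with $m\le Ch^2\log(1/h)$.

Let $P_0=48pS^2\beta$. If $P\le P_0$, take $V=\Lambda|x|^\gamma$ with a large constant
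$\Lambda$. Suppose now that $P>P_0$, and put
\[
q=S^2,\qquad\delta=24pq/P<\frac1{2\beta},\qquad r=(x_1^2+x_2^2/\beta^2)^{1/2},
\]
so that $|x|/\beta\le r\le|x|$. For constants $\Lambda,E$ to be chosen, define
\[
V_0=\Lambda(|x|/\delta)^\gamma,\qquad V_1=Px_2+W_1,\qquad
W_1=q\Big(\log\frac r\delta-\frac\delta r\Big)+E .
\]
For $r\ge\delta$ we have
\[
|DW_1|\le2q/r<P,\qquad\|D^2W_1\|\le3q/r^2,\qquad
(\partial_{11}+\beta^2\partial_{22})W_1=-q\delta/r^3 .
\]
Thus $\nu=DV_1/|DV_1|$ satisfies $|\nu-e_2|\le4q/(Pr)$, and
\[
\Delta V_1+(p-2)D^2V_1[\nu]\le-\frac{q\delta}{r^3}+\frac{24(p-2)q^2}{Pr^3}<0 .
\]
So $V_1$ is $p$-superharmonic for $r>\delta$.

For $r\le2\beta\delta$ we have $P|x|\le C_2:=48pq\beta^2$. Take
$E=\Lambda\beta^\gamma+q+C_2+1$, which makes $V_0<V_1$ on $r=\delta$. Next choose
$\Lambda\ge C_2$ so that
\[
\Lambda(2^\gamma-1)\beta^\gamma>q+2C_2+1+q\log(2\beta).
\]
Then $V_0>V_1$ on $r=2\beta\delta$. Let $V$ equal $V_0$ for $r\le\delta$, $\min\{V_0,V_1\}$
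for $\delta\le r\le2\beta\delta$, and $V_1$ for $r\ge2\beta\delta$. This function is
continuous, and it is $p$-superharmonic away from $0$.

We have $W\ge0$, because $V_0\ge P|x|$ for $r\le2\beta\delta$ and $W_1\ge E-q>0$ for
$r\ge\delta$. For $r\le\delta$ we have $W\le\Lambda\beta^\gamma+C_2<E-q$. For $r\ge\delta$ we
have $W\le W_1$, and $W_1$ increases with $r$. This gives the upper bound in \eqref{Eq.W}. It
also shows that $\max_{|x|\le1}W$ is at most the value of $W_1$ at $r=1$. On $|x|=S$ we have
$r\ge3$ and $W=W_1$. The gap in \eqref{Eq.W} is therefore at least $q\log3>S^2$.
\end{proof}

%---------------------------------------------------------------------
\begin{proof}[Proof of Proposition \ref{Prop.Rigid}]
By (C), a member of the scheme that is continuous up to the boundary is determined by its
boundary values. Hence $v(x)=\phi(|x|)$ by (I). For $0<t\le1$, the functions $v(tx)$ and
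$\phi(t)v(x)$ belong to the scheme in the punctured ball and have the same boundary values.
So $\phi(tr)=\phi(t)\phi(r)$. As $\phi$ is continuous with $\phi(0)=0$ and $\phi(1)=1$, we get
$\phi(r)=r^\gamma$ with $\gamma>0$. If $\gamma>1$, then $D^2v>0$ away from $0$, contrary to
Lemma \ref{Lem.Cone}$(ii)$.

If $v$ is Lipschitz, then $\gamma=1$. By (I) and (L), every cone belongs to the scheme away
from its vertex. So (C) implies comparison with cones, which characterizes $\infty$-harmonic
functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.AMLE}]
\emph{Lower bound.} Suppose that $D\setminus K$ contains a $t$-needle with $t\le1$. Choose
coordinates $x=(x',x_n)$ in which it is $\{|x_n|<t,\ |x'|<t^{3/2}\}$. Let
$f(x)=\frac12x_n+\frac14x_n^2$ for $|x_n|\le1$, continued affinely on each side as a $C^1$
function. Then $f\in\cF$ is convex, and comparison with its tangent planes gives $u_f\ge f$.
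Consider the cone
\[
\Gamma(x)=\tfrac12\big(t-|x-te_n|\big)+\tfrac1{10}t^2\le\tfrac12x_n+\tfrac1{10}t^2 .
\]
On the two ends of the needle, $\Gamma\le f$. On its lateral surface,
\[
|x-te_n|-(t-x_n)=\frac{t^3}{|x-te_n|+t-x_n}\ge\frac{t^2}5,
\]
so $\Gamma\le\frac12x_n\le f$ there too. Comparison with cones gives
$u_f(0)-f(0)\ge\Gamma(0)=t^2/10$.

\medskip\noindent
\emph{Upper bound.} Let $f\in\cF$, $u=u_f$ and $0<t\le1$. By the symmetry $f\mapsto-f$, it
suffices to show that $D\setminus K$ contains a $t$-needle whenever
$\mu:=\max(u-f)>192t^2$. Put $\ell=8t$, so that $\mu>3\ell^2$. Assume that the maximum is
attained at $0\in D\setminus K$. Write $Df(0)=Pe$ with $|e|=1$ and $0\le P\le1$. The function
$g=f+\mu-u$ is non-negative, vanishes at $0$ and equals $\mu$ on $K$.

Take $x\in\bar D$ with $|x|\le\ell/2$ and $g(x)\le\mu$. On $\bar B(x;\ell)$ we have
$|Df|\le P+2\ell$. We claim that
\begin{equation}\label{Eq.ConeUp}
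u(y)\le u(x)+\big(P+2\ell+g(x)/\ell\big)|y-x|\qquad\text{for }y\in\bar D\cap\bar B(x;\ell).
\end{equation}
For $y\in K$ this follows from $u(y)=f(y)$ and $u(x)\ge f(x)$. For $|y-x|=\ell$ it follows from
$u(y)-u(x)\le f(y)-f(x)+g(x)$. It is trivial for $y=x$. Comparison with cones in
$(D\cap B(x;\ell))\setminus(K\cup\{x\})$ gives the remaining cases. Putting $y=0$ in
\eqref{Eq.ConeUp}, we obtain
\[
\tfrac12g(x)\le f(x)-f(0)+(P+2\ell)|x|\le P(|x|+e\cdot x)+\tfrac98\ell^2 .
\]

Consider the convex set $\Sigma=\{x:\ |x|\le\ell/2,\ |x|+e\cdot x\le\ell^2/4\}$, which contains
$0$. At a point of $\Sigma\cap K$ the last inequality would give $\mu\le\frac{11}4\ell^2$, which
is false. So $\Sigma$ misses $K\supset\partial D$, and hence $\Sigma\subset D\setminus K$.
Finally, $\Sigma$ contains the $t$-needle
\[
\{-se+z:\ t<s<3t,\ z\perp e,\ |z|<t^{3/2}\},
\]
because on this set $|x|\le4t$ and $|x|+e\cdot x\le|z|^2/(2s)\le t^2/2$.
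\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop.CC}]
Let $x\in D\setminus K$ and $r>2h_K$. Then $x$ lies in the convex hull of $K\cap\bar B(x;r)$.
Otherwise, by separation, a ball $\bar B(x+\frac r2e;\frac r2)$ with $|e|=1$ would miss $K$.
This ball contains $x$, so it would lie in $D$, contrary to the definition of $h_K$.

Write $x=\sum\theta_ix_i$ as a convex combination of points of $K\cap\bar B(x;r)$. Since
$f+|\cdot|^2$ is convex,
\[
f(x)\le C^l_1(f_K^{+\infty})(x)\le\sum_i\theta_i\big(f(x_i)+|x_i-x|^2\big)\le f(x)+\tfrac32r^2 .
\]
Likewise $f(x)-\frac32r^2\le C^u_1(f_K^{-\infty})(x)\le f(x)$. Average these bounds and let
$r\downarrow2h_K$. For $x\in K$ the same argument applies with $r=0$.
\end{proof}

%=====================================================================
\end{document}
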